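# Symmetry Characters of Multi-Component Quantum Hall States Satisfying Twisted Boundary Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halperin's multi-component states have degeneracy $\det K$ on the torus. We refine this number to the exact trace of any finite-order symmetry on the space of zero modes. The formula allows any number of quasiholes, any closed surface, and any boundary conditions or twist defects that permute the layers. On the torus it gives in closed form the number of states at each momentum, also in bands of higher Chern number, and the rotation and layer-exchange quantum numbers.

## I. Introduction

Haldane [1] classified many-body states on the torus by a momentum $\mathbf k$, and Haldane and Rezayi [2] constructed the periodic Laughlin states. For Halperin's multi-component states [3], Keski-Vakkuri and Wen [4] and McDonald [5] found the degeneracy $\det K$ and studied the translation quantum numbers. McDonald argued that the ground states occur only at the four inversion-symmetric momenta. Burban and Klevtsov [6] later put the torus ground states and their translation properties on a rigorous footing.

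The total number of zero modes is now known with quasiholes and in any genus. Klevtsov and Zvonkine [7] treated one layer. Abad Aldonza and Dupont [8] treated several layers with ordinary boundary conditions and $K-I\ge0$ (see also [9]).

Less is known about how these states divide among symmetry sectors. Quasihole momenta are obtained from combinatorial rules [10]. For bands of higher Chern number, the rule of Wu, Regnault and Bernevig [11] rests on a truncated thin-torus Hamiltonian and assumed adiabatic continuity. Degeneracies with layer-permuting twist defects have been obtained from effective theories [12,13] and numerically [14].

Here we derive one exact formula, Eq. (7), for the trace of a symmetry on the zero modes in all of these settings. The dimension formulas of [4–8] are the case of the identity operator with unpermuted layers. The consequences include:

- the degeneracy for arbitrary twist defects, Eqs. (8) and (9);
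- the count at each momentum for any quasihole numbers, Eq. (13), which shows that the four-momentum rule of [5] is false in general;
- a closed solution of the counting problem of [11], Eq. (15);
- the rotation characters, Eq. (16).

We follow [7,8] in working with symmetric products and Picard bundles. The new step is to compute the symmetry action on these bundles, for layers glued into an arbitrary branched cover.

Section II prepares the single-component ingredients. Section III derives the trace formula, and Section IV turns it into quantum numbers on the torus.

## II. Single-Component Systems

Let $X$ be a compact connected Riemann surface of genus $g$, and $\Omega$ its space of holomorphic one-forms. Let $X_N$ be the space of unordered configurations of $N\ge\max(1,2g-1)$ points. The Abel map $\pi:X_N\to A=\mathrm{Pic}^NX$ plays the part of the center of mass. We use three standard facts [15].

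- $X_N$ is the space of lines in the Picard bundle $E$ on $A$, whose fiber at a configuration $D$ is $H^0(X,\mathcal O(D))$.
- Let $\xi$ be the divisor of configurations containing a base point $x_0$. For $p\ge0$ we have $\pi_*\mathcal O(p\xi)=\mathrm{Sym}^pE^*$, and the higher direct images vanish.
- Let $\mathcal N$ be a line bundle on a curve with $H^1(\mathcal N\otimes\alpha)=0$ for all $\alpha$ in the Jacobian. Then the spaces $H^0(\mathcal N\otimes\alpha)$ form a bundle with Chern character $\text{rank}-\theta$, where $\theta$ is the principal polarization.

The $1/m$ Laughlin states with $p$ quasiholes are the sections of $\mathcal O(p\xi)\otimes\pi^*\mathcal M$, where $\mathcal M$ has class $m\theta$ [7]. We therefore need two properties of $\mathrm{Sym}^pE^*$.

The first is *generic vanishing*: the set of $\alpha\in\mathrm{Pic}^0A$ with $H^j(A,\mathrm{Sym}^pE^*\otimes\alpha)\neq0$ has codimension at least $j$. To see this, put $\mathcal N=\mathcal O(px_0)\otimes\alpha$. Taking permutation invariants in the Künneth formula on $X^N$ gives

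$$H^j(A,\mathrm{Sym}^pE^*\otimes\alpha)=\mathrm{Sym}^{N-j}H^0(\mathcal N)\otimes\wedge^jH^1(\mathcal N).\tag{1}$$

This is nonzero only if $h^1(\mathcal N)\ge j$ and $h^0(\mathcal N)\ge1$. For $j=N$ the second inequality follows from Riemann–Roch and $N\ge g$. The linear system of such an $\mathcal N$ has dimension $p-g+h^1\ge p-g+j$ and lies in the $p$-dimensional space $X_p$. These bundles therefore form a set of dimension at most $g-j$, as claimed.

The second property concerns an automorphism $h$ of $X$ of order $e$. Throughout, symmetries act on functions by pull-back. Let $f:X\to X'=X/\langle h\rangle$, and let $D$ be an invariant configuration. The component of the fixed set in $A$ through $\pi(D)$ is the image of $\mathrm{Jac}\,X'$ under $\alpha\mapsto\mathcal O(D)\otimes f^*\alpha$. Under this map $\theta$ pulls back to $e\theta'$, where $\theta'$ is the principal polarization of $\mathrm{Jac}\,X'$ [16].

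Over $\mathrm{Jac}\,X'$, the map $h$ acts on each fiber of $E^*$. We normalize this action to be trivial on the fiber of $\mathcal O(\xi)$ at $D$, and put $\Delta_D(u)=\det(1-uh\,|\,E_D^*)$. The eigenvalues on $E_D^*$ are $1$ together with those on $T_D^*X_N/\Omega$, the cotangent space of the fiber of $\pi$.

Near a point occupied $n$ times, the first $n$ power sums of a local coordinate serve as coordinates on $X_N$. Split $D$ into orbits. Suppose an orbit has $w$ points, each occupied $n$ times, and that $h^w$ acts near them as $z\mapsto\chi z$. Then

$$\Delta_D(u)=\frac{1-u}{\det(1-uh\,|\,\Omega)}\prod_{\text{orbits}}\ \prod_{j=1}^{n}(1-\chi^ju^w).\tag{2}$$

For an automorphism $S$ of a bundle $W$ with eigenbundles $W_\lambda$, write $\mathrm{ch}_SW=\sum_\lambda\lambda\,\mathrm{ch}\,W_\lambda$. Let $h_\ell$ act on an $\ell$-fold tensor power by $v_1\otimes\dots\otimes v_\ell\mapsto hv_\ell\otimes v_1\otimes\dots\otimes v_{\ell-1}$. We claim that on $\mathrm{Jac}\,X'$

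$$\sum_{p\ge0}u^p\,\mathrm{ch}_{h_\ell}(\mathrm{Sym}^pE^*)^{\otimes\ell}=\frac1{\Delta_D(u)}\exp\Big(\ell\theta\,\frac{u^e}{1-u^e}\Big).\tag{3}$$

Indeed, $f_*\mathcal O(D)$ is a sum of $e$ line bundles, one for each $e$-th root of unity $\lambda$. None of them has $H^1$ after twisting by $\alpha$, because $\mathcal O(D)\otimes f^*\alpha$ has none. Each eigenbundle of $E^*$ thus has Chern character $r_\lambda+\theta'$, where $r_\lambda$ is its rank.

By the splitting principle, treat $E^*$ as a sum of line bundles with classes $x_k$ and eigenvalues $\lambda_k$. The operator $h_\ell$ permutes the $\ell$-fold products of monomials, and only products of equal monomials contribute. The left side of (3) is therefore $\prod_k(1-u\lambda_k\exp(\ell x_k))^{-1}$. Its logarithm is

$$\sum_\lambda\sum_{j\ge1}\frac{(u\lambda)^j}{j}\,(r_\lambda+j\ell\theta')=-\log\Delta_D(u)+\ell e\theta'\frac{u^e}{1-u^e},$$

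which proves (3).

## III. Extension to Multi-Component Systems

Consider $s$ layers on a closed Riemann surface $\Sigma$. Let $K(\sigma,\tau)$ be a symmetric positive definite matrix of non-negative integers. Its diagonal entries have a common parity, and $\varepsilon=(-1)^{K(\sigma,\sigma)}$ is the exchange sign.

Transport around a cycle of $\Sigma$, or around one of finitely many twist defects, may permute the layers in any way that preserves $K$. The layers then glue into an $s$-sheeted branched cover $X\to\Sigma$, with components $X_i$ of genus $g_i$. The one-particle states are the holomorphic sections of a line bundle $L$ on $X$, of degree $N_{\phi,i}$ on $X_i$.

The matrix $K$ defines a symmetric divisor $\mathcal K\subset X\times X$. It is the closure of the set of pairs $(x,y)$ lying over one unbranched point, taken with multiplicity $K(x,y)$. A *zero mode* is a holomorphic section of $L^{\boxtimes N}$ that has exchange sign $\varepsilon$ and vanishes on $J=\sum_{a<b}\mathcal K(x_a,x_b)$. Away from the defects this means divisibility by Halperin's factor $\prod_{a<b}(z_a-z_b)^{K(\sigma_a,\sigma_b)}$, the usual zero-energy condition for the pseudopotential Hamiltonian.

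Let $Z$ be the space of zero modes with $N_i$ particles on $X_i$. We discard empty components and assume $N_i\ge2g_i-1$.

**The line bundle.** Twist the action of particle permutations on $L^{\boxtimes N}(-J)$ by $\varepsilon$. At a generic point of $x_a=x_b$, the transposition acts on the fiber by $\varepsilon(-1)^{K(\sigma,\sigma)}=1$. By continuity it does so on all of $x_a=x_b$, including at branch points. Such transpositions generate all stabilizers. The bundle thus descends to a line bundle $\mathcal L$ on $Y=\prod_i(X_i)_{N_i}$, and $Z=H^0(Y,\mathcal L)$.

Now let $A=\prod_i\mathrm{Pic}^{N_i}X_i$, let $\pi:Y\to A$ be the Abel map, and let $\Omega=\bigoplus_i\Omega_i$ be the holomorphic one-forms on $X$. The correspondence $\mathcal K$ acts on $\Omega$ by $(K\alpha)(x)=\sum_yK(x,y)\alpha(y)$. This operator is self-adjoint and positive, since

$$\frac i2\int_XK\alpha\wedge\bar\alpha=\frac i2\int_\Sigma\sum_{\sigma,\tau}K(\sigma,\tau)\,\alpha_\tau\wedge\bar\alpha_\sigma .$$

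A self-adjoint operator $B$ on $\Omega$ defines a class $\theta_B=\frac i2\sum_k(B\alpha_k)\wedge\bar\alpha_k$ on $A$, where $\alpha_k$ is an orthonormal basis. In particular $\theta_1=\theta$.

Put $\kappa_{ij}=\sum_{x\in X_i}K(x,y)$ for generic $y\in X_j$, and let $\mathrm{tr}_iK$ be the trace of the $\Omega_i$ block of $K$. This trace is an integer, being both an algebraic integer and half of a trace on $H^1(X_i,\mathbb Z)$. Then

$$c_1(\mathcal L)=\sum_ip_i\xi_i+\pi^*\theta_K,\tag{4}$$

$$p_i=N_{\phi,i}-\sum_j\kappa_{ij}N_j+\kappa_{ii}-\mathrm{tr}_iK.\tag{5}$$

As in [8], it suffices to compare Künneth components on $\prod_iX_i^{N_i}$.

- *Two-particle components.* For a pair $a,b$, the $H^1\otimes H^1$ component of $\pi^*\theta$ is minus that of the diagonal. Applying $K$ to one factor shows that the component of $\pi^*\theta_K$ is minus that of $\mathcal K$, as required.
- *One-particle components.* When one particle moves on $X_i$, the degree of $\mathcal L$ is $N_{\phi,i}-\sum_j\kappa_{ij}N_j+\kappa_{ii}$. The degrees of $\xi_i$ and $\pi^*\theta_K$ are $1$ and $\mathrm{tr}_iK$.

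Hence $\mathcal L=\mathcal O(\sum_ip_i\xi_i)\otimes\pi^*\mathcal M$, with $\mathcal M$ ample of class $\theta_K$. The $p_i$ are the quasihole numbers. If $p_i<0$ and $N_i>g_i$, then $\mathcal L$ has no sections on the fibers of $\pi$, so $Z=0$. From now on all $p_i\ge0$. Then

$$Z=H^0(A,W),\qquad W=\mathcal M\otimes\bigotimes_i\mathrm{Sym}^{p_i}E_i^* .$$

By Section II and the Künneth formula, $W\otimes\mathcal M^{-1}$ has the generic vanishing property. Pareschi and Popa [17, Prop. 3.1] proved that such a sheaf on an abelian variety has no higher cohomology after tensoring with an ample line bundle. Thus $H^j(A,W)=0$ for $j>0$.

**The symmetry.** Let $S$ be a holomorphic automorphism of $X$ of finite order that preserves $\mathcal K$ and the occupation numbers, together with a lift to $L$. Magnetic translations, rotations, layer permutations and their products are examples.

The map $S$ permutes the $X_i$ in cycles $\gamma$ of length $\ell_\gamma$. Choose one component $X_\gamma$ in each cycle, with data $N_\gamma$ and $p_\gamma$. On it, $h_\gamma=S^{\ell_\gamma}$ has some order $e_\gamma$. Introduce a variable $u_\gamma$ for each cycle, and let $U$ act on $\Omega_i$, $i\in\gamma$, as multiplication by $u_\gamma^{e_\gamma}/(1-u_\gamma^{e_\gamma})$. Write $[u^p]$ for the coefficient of $\prod_\gamma u_\gamma^{p_\gamma}$.

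The components $F$ of the fixed set of $S$ in $A$ are translates of one abelian subvariety, whose one-forms are the invariant forms $\Omega^S$. They share the degree $\deg F=\int_F\exp\theta$.

An automorphism of a projective space has a fixed point, so we may choose an invariant configuration $D$ over each $F$. Let $D_\gamma$ be its part on $X_\gamma$, and let $\zeta(D)$ be the eigenvalue of $S$ on the fiber of $\mathcal L$ at $D$. Concretely, $\zeta(D)$ is the value at $D$ of $S\Psi_0/\Psi_0$, for any local wavefunction $\Psi_0$ with exactly the prescribed zeros.

Pull everything back to the finite cover $\prod_\gamma\mathrm{Jac}(X_\gamma/\langle h_\gamma\rangle)$ of $F$. Up to a flat line bundle, $W$ becomes $\mathcal M\otimes\bigotimes_\gamma(\mathrm{Sym}^{p_\gamma}E_\gamma^*)^{\otimes\ell_\gamma}$.

Both $S$ and the product of the operators $h_\ell$ of Section II come from lifts to $\mathcal L$ of the same map of the family of projective fibers. Two such lifts differ by a constant, because the family is compact and connected. Evaluating at $D$ shows that the constant is $\zeta(D)$. Equation (3) now gives

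$$\mathrm{ch}_S(W|_F)=\zeta(D)\,[u^p]\,\frac{\exp(\theta_{K+U})}{\prod_\gamma\Delta_{D_\gamma}(u_\gamma)}.\tag{6}$$

The tangent and normal bundles of $F$ are trivial. The holomorphic Lefschetz theorem [18] therefore reads

$$\sum_j(-1)^j\,\mathrm{Tr}\big(S\,|\,H^j(A,W)\big)=\sum_F\frac{\int_F\mathrm{ch}_S(W|_F)}{\det(1-S\,|\,\Omega/\Omega^S)} .$$

Only $j=0$ contributes on the left. On the right, $\int_F\exp\theta_B=\deg F\cdot\det(B\,|\,\Omega^S)$ whenever $B$ commutes with $S$, as one sees by diagonalizing $B$ on $\Omega^S$. We have proved our main result.

**Theorem.** *Let $K$ be positive definite, $N_i\ge\max(1,2g_i-1)$ and $p_i\ge0$. For every symmetry $S$ as above,*

$$\boxed{\ \mathrm{Tr}_ZS=\frac{\deg F}{\det(1-S\,|\,\Omega/\Omega^S)}\sum_F\zeta(D)\,[u^p]\,\frac{\det(K+U\,|\,\Omega^S)}{\prod_\gamma\Delta_{D_\gamma}(u_\gamma)}\ }\tag{7}$$

*with $\Delta$ given by (2). The trace is zero if $S$ has no fixed point in $A$.*

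Taking $S=1$ gives the degeneracy,

$$\mathrm{Deg}=[u^p]\ \det(K+U\,|\,\Omega)\prod_i(1-u_i)^{-(N_i-g_i+1)}.\tag{8}$$

Without quasiholes this is $\det(K|\Omega)$, which can be evaluated from the monodromy alone. Let all layers be occupied, let $\Sigma$ have genus $g$, and let the defects $b$ have permutations $\rho_b$. Let $V_b\subset\mathbb R^s$ be the subspace fixed by $\rho_b$, and $V$ the subspace fixed by the whole monodromy group.

Triangulate $\Sigma$ with the defects among the vertices, and lift the triangulation to $X$. Then $K$ acts on the real chain complex of $X$. Its determinant is $\det(K|V_b)$ on the lifts of defect $b$, and $\det K$ on the lifts of any other cell. On homology its determinant is $\det(K|V)$ in degrees $0$ and $2$, and $\det(K|\Omega)^2$ in degree $1$. The alternating products over chains and over homology agree, so

$$\mathrm{Deg}=\det(K|V)\,(\det K)^{g-1}\prod_b\left(\frac{\det K}{\det(K|V_b)}\right)^{1/2}.\tag{9}$$

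For example, the $(m,m,n)$ state on a torus with $2v$ layer-exchange defects has $(m^2-n^2)(m-n)^{v-1}$ ground states. Two comments are in order.

1. The factors in (9) are the quantum dimensions expected from effective theory [12,13]. Here they are exact at finite particle number, the permutations need not commute, and (8) adds arbitrary quasiholes.

2. Positivity of $K$ was used only to remove higher cohomology. On a torus without defects, it suffices that $\kappa+\mathrm{diag}(p_i/N_i)$ have positive eigenvalues. After pulling back by multiplication by $N_i$ on each factor of $A$, translation of configurations trivializes the fibration $\pi$. Then $W$ becomes a sum of copies of one line bundle, which is ample under this condition.

## IV. Quantum Numbers on the Torus

Let $\Sigma$ be a torus without defects. Each $X_i$ is then a torus, $\Omega_i$ is spanned by $dz$, and $p_i=N_{\phi,i}-\sum_j\kappa_{ij}N_j$.

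Suppose first that $S$ covers a translation of $\Sigma$, possibly the zero translation. Each $h_\gamma$ is then a translation, and $S$ has fixed points in $A$ only if $e_\gamma|N_\gamma$ for all $\gamma$. In that case there is a single component $F$, and

$$\deg F=\prod_\gamma\ell_\gamma=\det(1-S\,|\,\Omega/\Omega^S),\qquad\Delta_{D_\gamma}=(1-u_\gamma^{e_\gamma})^{N_\gamma/e_\gamma}.$$

The determinant in (7) is affine in each entry of $U$. Moreover, $[u^p]\,U(1-u^e)^{-N/e}=(p/N)\,[u^p](1-u^e)^{-N/e}$. Therefore

$$\mathrm{Tr}\,S=\zeta\,\det\!\big(K+\mathrm{diag}(p_i/N_i)\,\big|\,\Omega^S\big)\prod_\gamma\binom{(N_\gamma+p_\gamma)/e_\gamma-1}{N_\gamma/e_\gamma-1}.\tag{10}$$

A binomial is read as zero unless $e_\gamma$ divides both $N_\gamma$ and $p_\gamma$.

Suppose further that the translation of $\Sigma$ has order $d$, and that $S^d$ acts on one-particle states as a scalar $\varphi$. A generic invariant configuration then consists of $N/d$ orbits and avoids $J$. Each orbit contributes $\varphi$ and the sign of a $d$-cycle, so

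$$\zeta=(\varepsilon^{d-1}\varphi)^{N/d}.\tag{11}$$

**Momentum.** Take ordinary boundary conditions with flux $N_\phi$, in the convention of [1,5]. For a period $\mathbf L=m\mathbf L_1+n\mathbf L_2$, the one-particle magnetic translation is $t(\mathbf L)=\eta_{\mathbf L}^{N_\phi}$, where $\eta_{\mathbf L}=(-1)^{m+n+mn}$.

Put $\bar N=\gcd(N,N_\phi)$ and $q=N_\phi/\bar N$, and let $T$ translate all particles. The operators

$$\tilde T(\mathbf L)=\eta_{\mathbf L}^{qN/\bar N}\,T(\mathbf L/\bar N)$$

represent the group $\mathbb Z_{\bar N}^2$. Their eigenvalues $\exp(-2\pi i(j_xm+j_yn)/\bar N)$ define Haldane's momentum $\mathbf j$, with $\mathbf j=0$ at $\mathbf k=0$.

Let $\mathbf L=(\bar N/d)\mathbf L_0$ have order $d$ in this group. By (10) the trace vanishes unless $d$ divides $G=\gcd(N_1,\dots,N_s,N_\phi)$. If it does, (11) applies with $\varphi=\eta_{\mathbf L_0}^{N_\phi}$. Since $\eta_{\mathbf L}=\eta_{\mathbf L_0}^{\bar N/d}$, the total phase is

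$$\varepsilon^{(d-1)N/d}\ \eta_{\mathbf L_0}^{\,q(\bar N+1)N/d}.$$

For odd $d$ both exponents are even. For even $d$, $\bar N$ is even and $\eta_{\mathbf L_0}=-1$. Hence

$$\mathrm{Tr}\,\tilde T(\mathbf L)=\beta_d\,\mathrm{Deg}_d,\qquad\beta_d=\big((-1)^q\varepsilon\big)^{(d-1)N/d},\tag{12}$$

$$\mathrm{Deg}_d=\det\!\big(K+\mathrm{diag}(p_\sigma/N_\sigma)\big)\prod_\sigma\binom{(N_\sigma+p_\sigma)/d-1}{N_\sigma/d-1}.$$

Thus the trace is, up to sign, the degeneracy of a system $d$ times smaller. This is a relation of cyclic-sieving type [19]. Similar products of a determinant and binomials occur in Bethe ansatz counting [20].

The sum of a character $\mathbf j$ over the elements killed by $c$ is $c^2$ if $c$ divides $j_x$ and $j_y$, and zero otherwise. Möbius inversion then gives the number of zero modes at momentum $\mathbf j$:

$$\mathrm{Deg}(\mathbf j)=\frac1{\bar N^2}\sum_{d\mid G}\beta_d\,\mathrm{Deg}_d\sum_{c\mid\gcd(d,j_x,j_y)}\mu(d/c)\,c^2.\tag{13}$$

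This count includes the $q$-fold center-of-mass degeneracy. For the $(3,3,1)$ model with $N_1=N_2=2$ and $N_\phi=10$, we have $\mathrm{Deg}_1=135$ and $\mathrm{Deg}_2=15$. There are 45 states at $\mathbf j=0$ and 30 at each of the other three momenta.

For ground states all $p_\sigma=0$, so $\mathrm{Deg}_d=\det K$ for every $d|G$. We also have $\beta_d=1$. This is clear if $N/G$ is even. If $N/G$ is odd, reduce $N_\phi N/G^2=\sum K(\sigma,\tau)N_\sigma N_\tau/G^2$ modulo 2. This shows that $N_\phi/G$, and hence $q$, has the parity of $K(\sigma,\sigma)$.

The ground states are therefore spread evenly over the $r^2$ momenta with $j_x\equiv j_y\equiv0\pmod G$, where $r=\bar N/G$. If $N_0$ is the number of center-of-mass multiplets at each of them,

$$\det K=q\,r^2N_0.\tag{14}$$

This special case can also be extracted from the translation operators of [4]. The rule of [5] corresponds to $r\le2$ and fails otherwise. For instance, $K=\begin{pmatrix}7&1\\1&13\end{pmatrix}$ has $N_1=2N_2$, $N_\phi=15N_2$, $q=5$ and $r=3$. Its 90 ground states occupy nine momenta, ten at each.

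**Bands of Chern number $C$.** The model of [11] has $C$ layers, with $CN_\phi=N_xN_y=M$. Its commuting translations $\tilde T_x,\tilde T_y$ combine magnetic translations by $\mathbf L_1/N_x$ and $\mathbf L_2/N_y$ with the shift and clock matrices on the layers. The boundary conditions are $\tilde T_x^{N_x}=\tilde T_y^{N_y}=1$. We take $K(\sigma,\tau)=m+\delta_{\sigma\tau}$, where $m=1$ for bosons with contact interactions, and assume $M>mCN$.

The cover consists of $w=\gcd(N_x,C)$ tori. We have $\kappa_{ij}=mC/w+\delta_{ij}$ and $p_i=P-N_i$, with $P=(M-mCN)/w$.

An element $\tilde T_x^a\tilde T_y^b$ of order $d$ permutes the tori in cycles of a common length $\ell$, and $e=d/\ell$. Its trace vanishes unless $d|N$. In that case $e|P$, because a translation preserving a bundle of degree $M/w$ has order dividing $M/w$. The determinant in (10) is

$$\det\Big(\frac{mC\ell}{w}+\delta_{\gamma\gamma'}\frac P{N_\gamma}\Big)=\frac M{M-mCN}\prod_\gamma\frac P{N_\gamma}.$$

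Each occupation sector preserved by the element thus contributes

$$\varepsilon^{(d-1)N/d}\,\frac{M}{M-mCN}\prod_\gamma\binom{P/e}{N_\gamma/e}.$$

This expression is also correct for empty cycles, and for $N_\gamma>P$, where $Z=0$. By Vandermonde's identity, the product sums over sectors to $\binom{(M-mCN)/d}{N/d}$. The number of zero modes at Bloch momentum $\mathbf k$ is therefore

$$\mathrm{Deg}(\mathbf k)=\frac1{M-mCN}\sum_{(a,b)}\varepsilon^{(d-1)N/d}\binom{(M-mCN)/d}{N/d}\exp\Big(2\pi i\Big(\frac{ak_x}{N_x}+\frac{bk_y}{N_y}\Big)\Big).\tag{15}$$

The sum runs over the elements of $\mathbb Z_{N_x}\times\mathbb Z_{N_y}$ whose order $d$ divides $N$. The result holds at every aspect ratio, with no truncation of the Hamiltonian.

For four bosons with $C=2$ and $m=1$ on a $4\times4$ lattice, it gives 14 states at $\mathbf k=0$. There are 10 at each of the other three momenta with even components, and 8 at each of the remaining twelve.

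**Layer exchange and rotations.** Return to ordinary boundary conditions. Let $S$ exchange the layers of the $(m,m,n)$ model, with $N_1=N_2=N/2$ and $p$ quasiholes in each layer. An invariant configuration consists of $N/2$ coincident pairs, each contributing $\varepsilon(-1)^n$ to $\zeta$. Equation (10) gives

$$\mathrm{Tr}\,S=(-1)^{(m+n)N/2}\,\frac{2N_\phi}{N}\binom{N/2+p-1}{p}.$$

Finally, let $R$ be a rotation $z\mapsto\omega z$ of the torus, of order 2, 3, 4 or 6. It has 4, 3, 2 or 1 fixed points on $\Sigma$, respectively. Here $\Omega^R=0$, and the fixed points in $A$ are the $s$-tuples $x=(x_\sigma)$ of fixed points on $\Sigma$.

For $D$, place $N_\sigma-1$ particles of layer $\sigma$ at the origin and one at $x_\sigma$. By (2), $\Delta_{D_\sigma}=\prod_{j\in I_\sigma}(1-\omega^ju)$, where

$$I_\sigma=\{0,1,\dots,N_\sigma-1\}\ \text{ if }x_\sigma\ne0,\qquad I_\sigma=\{0,2,3,\dots,N_\sigma\}\ \text{ if }x_\sigma=0.$$

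The phase $\zeta$ has two sources.

- A cluster with $n_\sigma$ particles of each layer at one fixed point contributes $\omega^{Q(n)}$. Here $Q(n)=\sum_\sigma K(\sigma,\sigma)\binom{n_\sigma}2+\sum_{\sigma<\tau}K(\sigma,\tau)n_\sigma n_\tau$ is the degree of its Halperin factor.
- Each particle at a fixed point other than the origin contributes $\omega^{N_\phi}$. This is the eigenvalue of the one-particle state whose $N_\phi$ zeros all lie at the origin.

Let $Q=Q(N_1,\dots,N_s)$. Adding the exponents and using $N_\phi=p_\sigma+\sum_\tau K(\sigma,\tau)N_\tau$, we obtain

$$\mathrm{Tr}\,R=\frac{\omega^{Q}}{(1-\omega)^s}\sum_x\omega^{\Phi(x)}\prod_\sigma[u^{p_\sigma}]\prod_{j\in I_\sigma}\frac1{1-\omega^ju},\tag{16}$$

$$\Phi(x)=\sum_{\sigma:\,x_\sigma\ne0}\big(p_\sigma+K(\sigma,\sigma)\big)+\sum_{\substack{\sigma<\tau\\x_\sigma,x_\tau\ne0}}(1+\delta_{x_\sigma x_\tau})K(\sigma,\tau).$$

On the eight $(3,3,1)$ ground states, inversion has trace $-2(-1)^{N/2}$ and layer exchange has trace $4$. On the hexagonal torus, with $\omega=\exp(i\pi/3)$, every ground-state multiplet has $\mathrm{Tr}\,R=\omega^{Q+s}$.

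## V. Conclusion

The degeneracy $\det K$ is one value of the character (7). That character determines the zero modes as a representation of any finite group of the symmetries considered here, with quasiholes, in any genus, and for any permutation of the layers around cycles or defects.

Equations (13), (15) and (16) fix the symmetry content of the zero modes at every system size, and can be compared directly with finite-size spectra. All of these results concern exact zero modes. They make no claim about the gap above them or about their splitting under perturbations.
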